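\documentclass[aps,prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tn}[1]{\|#1\|_*}

\begin{document}

\title{Landau Bands in the Presence of Cosmic Strings of Arbitrary Cross Section in Rainbow Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine where the energy levels of a charged scalar particle can lie when it moves in a uniform magnetic field parallel to a bundle of static cosmic strings, in rainbow gravity. The number of strings, their positions and their nonnegative core profiles are arbitrary. If the total deficit angle is $2\pi\delta$, with $\delta=1-\alpha\leq10^{-3}$, we prove that the Landau index $n$ is replaced by a number between $n$ and $(1+\delta+150\delta^2)n$, for every field strength and for arbitrary rainbow functions. These bands are optimal up to the term in $\delta^2$, since every value between $n$ and $n/\alpha$ is approached by some configuration. For an axisymmetric core we obtain the exact edges $n$ and $n/\alpha$ for all $0<\alpha<1$. The known spectrum of the ideal string thus acquires an extremal meaning. We apply the result to the Schr\"odinger and Klein-Gordon equations, and find for three rainbow models an energy above which the lowering of the relativistic levels prevails over the effect of any such bundle.
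\end{abstract}

\maketitle

\section{Introduction}

Rainbow gravity describes possible Planck scale effects by letting the metric seen by a test particle depend on the energy of that particle \cite{MS}. The dependence is carried by two functions, which also deform the dispersion relation. Quantized energy levels are a natural place to look for these effects, provided that they can be told apart from those of the background geometry.

Cosmic strings, which may have formed in phase transitions of the early universe, supply a simple background of this kind. An ideal string has no thickness, and the plane transverse to it is a cone of angle $2\pi\alpha$, where $\alpha=1-4G\mu$ and $\mu$ is the mass per unit length. Exact static solutions also exist for strings with a core \cite{Gott} and for any number of parallel strings \cite{Letelier}.

The Landau levels of an ideal string, or of a disclination, are well known \cite{Furtado,Medeiros,Biswas}. Bezerra, Lobo, Mota and Muniz \cite{BLMM} obtained them in rainbow gravity, for the Schr\"odinger and Klein-Gordon equations, and found that three commonly used models lower the relativistic levels. Their analysis has since been extended to position-dependent masses, other magnetic fields and other rainbow functions \cite{Mustafa}, and to fermions \cite{Oliveira}. These works rely on separation of variables around a single ideal string. A disk of disclinations was considered in Ref.~\cite{Marques}, by means of its exterior metric, which is again an ideal cone. Lattice models with several cones were studied numerically in Ref.~\cite{Biswas}.

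Less is known when the variables do not separate. On an asymptotically flat surface the essential spectrum consists of the usual Landau levels \cite{KLT}, and for local perturbations of the metric the accumulation of eigenvalues at these levels has been analyzed \cite{LR}. Neither result says how far into the gaps the eigenvalues reach. Narrow clusters are known to form in the limit of strong field on a fixed smooth manifold \cite{Charles}. A cosmic string may be in the opposite regime, since its curvature is arbitrarily large on the scale of the magnetic length when the core is thin. Only the integral of the curvature is small.

Our purpose is to locate the whole spectrum in terms of that integral alone, with no symmetry and no restriction on the field. We will show that the spectrum is confined to bands whose lower edges are the flat Landau levels and whose upper edges are, up to a relative correction of order $(G\mu)^2$, the most displaced levels of Ref.~\cite{BLMM}. To our knowledge this is new even in general relativity. Uniformity in the field is particularly useful in rainbow gravity, where the effective field depends on the energy that one is trying to find.

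The proof borrows several tools. The ladder relations on a curved surface come from the factorization method \cite{FV}. Coordinates with distortion controlled by the total curvature were constructed by Bonk and Lang \cite{BL}. We need coordinates that also preserve area to second order, and obtain them by averaging Busemann functions, a device related to the one used by Burago and Ivanov \cite{BI} in a different problem. The use of the Gauss-Bonnet theorem between rays is classical \cite{SST}, as is localization by a partition of unity \cite{CFKS}.

The paper is organized in the following way. Section II fixes the rainbow models. In section III we state and prove the band structure, and apply it in the non-relativistic and relativistic regimes. Section IV contains our conclusions.

\section{Rainbow Gravity Models}

We set $c=\hbar=1$ and $\epsilon=E/E_P$, where $E>0$ is the energy of the particle and $E_P$ is the Planck energy. The modified dispersion relation is
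\be
E^2f^2(\epsilon)-p^2g^2(\epsilon)=m^2,
\ee
where $f$ and $g$ are positive and tend to $1$ as $\epsilon\to0$. Our general result needs nothing else. As examples we will use the three models of Ref.~\cite{BLMM},
\begin{align}
f&=1, & g&=\sqrt{1-\xi\epsilon^s},\label{m1}\\
f&=\frac1{1-\xi\epsilon}, & g&=\frac1{1-\xi\epsilon},\label{m2}\\
f&=\frac{e^{\xi\epsilon}-1}{\xi\epsilon}, & g&=1,\label{m3}
\end{align}
with $\xi,s>0$. In the first two the energy is restricted by $\xi\epsilon^s<1$ and $\xi\epsilon<1$, respectively.

\section{Landau Bands in the Rainbow Gravity Spacetime of Parallel Strings}

Let us consider the line element
\be\label{metric}
ds^2=\frac{dt^2}{f^2(\epsilon)}-\frac{dz^2+dl^2}{g^2(\epsilon)},
\ee
where $dl^2$ is the metric of a surface $\Sigma$ with Gaussian curvature $K$. The only nonzero components of its source are $T^t{}_t=T^z{}_z=g^2K/8\pi G$, as for a distribution of strings along the $z$-axis. We call $\Sigma$ a \emph{string configuration} if it is a complete surface with the topology of the plane, has $K\geq0$, and outside a compact core is isometric to
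\be\label{cone}
dl^2=dr^2+\alpha^2r^2d\phi^2,\qquad r>r_0,\qquad 0<\alpha<1 .
\ee
The surface is smooth, except possibly at finitely many ideal strings, near each of which it is a cone of angle less than $2\pi$. The total curvature, including that of the tips, is $2\pi\delta$, where
\be
\delta=1-\alpha=4G\mu
\ee
and $\mu$ is now the total mass per unit length.\footnote{The multi-string metrics $dl=\prod_a|w-w_a|^{-\delta_a}|dw|$ of Ref.~\cite{Letelier}, and their versions with smeared sources, satisfy Eq.~\eqref{cone}. For large $|w|$, term by term integration gives $dl=|dZ|$ with $Z=w^\alpha(1/\alpha+c_1/w+\dots)$, and one takes $r=|Z|$.}

As in Ref.~\cite{BLMM}, the magnetic field is a uniform test field along the strings. We absorb the charge in the potential $A$, and orient $\Sigma$ so that $dA$ is a constant $b>0$ times the area form. The transverse motion is governed by the magnetic Laplacian on $\Sigma$,
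\be
H=\Pi^\dagger\Pi,\qquad \Pi=-i\nabla-A,
\ee
with the regular (Friedrichs) boundary condition at the ideal strings. For a single ideal string its eigenvalues are
\be\label{ideal}
\Lambda=(1+2\sigma)b,\qquad \sigma=n_r+\frac{|\ell|-\ell}{2\alpha},
\ee
where $n_r=0,1,\dots$ and $\ell\in\mathbb Z$ are the radial and angular quantum numbers.

Our main result is the following. \emph{For every string configuration with $\delta\leq10^{-3}$ and every $b>0$,}
\be\label{main}
\operatorname{spec}H\subset\bigcup_{n=0}^\infty\big[(1+2n)b,\ (1+2\gamma n)b\big],\qquad \gamma=1+\delta+150\,\delta^2 .
\ee
\emph{Conversely, every point of $[(1+2n)b,(1+2n/\alpha)b]$ is a limit of spectral points of configurations with the same $\delta$ and $b$.}

With rotational symmetry both the correction and the restriction on $\delta$ can be removed. \emph{For every smooth axisymmetric configuration with $0<\alpha<1$, each level satisfies}
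\be\label{axi}
(1+2n)b\leq\Lambda_{n_r\ell}\leq\Big(1+\frac{2n}{\alpha}\Big)b,\qquad n=n_r+\frac{|\ell|-\ell}{2}.
\ee

We prove Eq.~\eqref{main} and its converse in subsections A to D, and Eq.~\eqref{axi} in subsection E. Twice we will use the quadratic form
\be\label{model}
\int_0^\infty\Big[|\partial_ru|^2+\zeta^2\Big(\frac\ell r-\frac{br}2\Big)^2|u|^2\Big]r\,dr,\qquad\zeta>0 .
\ee
This is the flat radial Landau problem with $(\ell,b)$ replaced by $(\zeta\ell,\zeta b)$, so its eigenvalues are
\be\label{modelev}
b\,\big[\zeta(2n_r+1)+\zeta^2(|\ell|-\ell)\big].
\ee

\subsection{Ladder relations}

In order to count states we will work on a torus. Consider any smooth metric on it, and a smooth magnetic field $\mathcal B$ with flux $2\pi\Phi$, where $\Phi$ is a positive integer. Denote the magnetic Laplacian by $H(\mathcal B)$. The Cauchy-Riemann operator $D=\Pi_1+i\Pi_2$, written in an orthonormal frame, takes wave functions to charged $(0,1)$-forms. These feel the field $\mathcal B+K$, which has the same flux by the Gauss-Bonnet theorem. The Bochner-Kodaira identities, on which the factorization method \cite{FV} rests, are
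\be\label{ladder}
D^\dagger D=H(\mathcal B)-\mathcal B,\qquad DD^\dagger=H(\mathcal B+K)+\mathcal B+K .
\ee
By the Riemann-Roch theorem the index of $D$ is $\Phi$. If $\mathcal B+K>0$, then $DD^\dagger>0$, so that $D$ has exactly $\Phi$ zero modes and the remaining eigenvalues of $D^\dagger D$ are those of $DD^\dagger$.

Let $\lambda_j(\mathcal B)$, $j\geq1$, be the eigenvalues of $H(\mathcal B)-\mathcal B$ in increasing order. The min-max principle gives
\[
2\min(\mathcal B+K)\leq\lambda_{j+\Phi}(\mathcal B)-\lambda_j(\mathcal B+K)\leq2\max(\mathcal B+K).
\]
We iterate this, assuming that $\mathcal B+pK>0$ for $p=1,\dots,n+1$. The eigenvalues $\Lambda_j$ of $H(\mathcal B)$ with $n\Phi<j\leq(n+1)\Phi$ then obey
\be\label{count}
\min\mathcal B+2\sum_{p=1}^n\min(\mathcal B+pK)\leq\Lambda_j\leq\max\mathcal B+2\sum_{p=1}^n\max(\mathcal B+pK).
\ee
The lower bound will give the lower edges of the bands. The upper bound is useless for a thin string, whose $\max K$ is arbitrarily large. We will apply it instead to a flat metric, which requires suitable coordinates.

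\subsection{Almost area-preserving coordinates}

From now until the last two paragraphs of subsection D, $\Sigma$ is smooth and $\delta\leq10^{-3}$. We claim that there is an orientation-preserving diffeomorphism $Y:\Sigma\to\mathbb C=\mathbb R^2$, proportional to $re^{i\phi}$ for large $r$, such that the inverse metric in the coordinates $Y$ is
\be\label{coords}
\Gamma(Y)=I+\delta\int\big(I-2e_ye_y^T\big)\,d\nu(y)+W(Y),\qquad \|W\|\leq15\delta^2 .
\ee
Here $\nu$ is a probability measure on the plane, $e_y=(Y-y)/|Y-y|$, and $\|W\|$ is the operator norm. To first order, this is an average of ideal strings placed at the points $y$. What matters is that the error is independent of the configuration.

\medskip\noindent{\bf (i) Definition of the map.}
For each angle $\theta$ consider the Busemann function
\[
\beta_\theta(x)=\lim_{r'\to\infty}\big[r'-d\big(x,(r',\theta)\big)\big],
\]
where $d$ is the distance on $\Sigma$. The bracket is bounded and nondecreasing in $r'$, so the limit exists and is $1$-Lipschitz in $x$. For large $r$,
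\be\label{far}
\beta_\theta(r,\phi)=r\cos\alpha(\theta-\phi),\qquad|\theta-\phi|\leq\pi .
\ee
Indeed, on the ideal cone the shortest segment from $(r,\phi)$ to $(r',\theta)$ has length $r'-r\cos\alpha(\theta-\phi)+o(1)$, and stays at a distance at least $r\sin\pi\alpha-o(1)$ from the apex. For large $r$ it therefore lies in the region \eqref{cone}. A path entering the core has length at least $r'+r-2r_0$, and is longer as soon as $r(1+\cos\pi\alpha)>2r_0$. We define
\be\label{Y}
Y(x)=\frac1\pi\int_0^{2\pi}e^{i\theta}\beta_\theta(x)\,d\theta .
\ee
By Eq.~\eqref{far}, $Y=c_\alpha re^{i\phi}$ for large $r$, with $c_\alpha=2\alpha\sin(\pi\alpha)/[\pi(1-\alpha^2)]>0$.

\medskip\noindent{\bf (ii) Rays.}
By a $\theta$-ray we mean a unit speed half-line along which $\beta_\theta$ grows at unit rate. It is necessarily a minimizing geodesic. At least one starts at each point $x$, as a limit of shortest segments from $x$ to $(r',\theta)$, and limits of $\theta$-rays are $\theta$-rays. By Eq.~\eqref{far}, a $\theta$-ray ends as a straight half-line on which $\phi\to\theta$.

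Two rays from $x$ with $\theta_1<\theta_2<\theta_1+2\pi$ are distinct and minimizing, so they do not meet again. Let $\Omega$ be the region between them that contains the directions $\theta_1<\phi<\theta_2$ at infinity. We cut it by a large circle $r=\mathrm{const}$. The arc has total geodesic curvature $\alpha(\theta_2-\theta_1)+o(1)$ and meets the rays at angles $\pi/2+o(1)$. The Gauss-Bonnet theorem shows that the angle of $\Omega$ at $x$ is
\be\label{GB}
\alpha(\theta_2-\theta_1)+\int_\Omega K .
\ee

Now fix $x$, choose one ray for each $\theta$, and let $\vartheta(\theta)$ be its initial angle in an oriented orthonormal frame. By Eq.~\eqref{GB}, $d\vartheta=\alpha\,d\theta+d\omega$, where $d\omega$ is a positive measure of mass $2\pi\delta$ which records the curvature between rays. Any other $\theta$-ray has its initial angle between $\vartheta(\theta-0)$ and $\vartheta(\theta+0)$. In particular, the ray is unique for all but countably many $\theta$.

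Let $\langle\cdot\rangle$ denote the average over $\theta$. We rotate the frame so that the periodic function $w=\vartheta-\theta$ has $\langle w\rangle=0$. Since $dw=d\omega-\delta\,d\theta$, this function is the convolution of $d\omega/2\pi$ with the sawtooth $\pi-\theta$, $0<\theta<2\pi$. Hence, for any choice of rays,
\be\label{w}
|w|\leq\pi\delta,\qquad\langle w^2\rangle\leq\pi^2\delta^2/3 .
\ee

\medskip\noindent{\bf (iii) The differential.}
Where $\beta_\theta$ is differentiable, its gradient is the initial velocity of the $\theta$-ray. Writing tangent vectors as complex numbers $v$, we have almost everywhere
\be\label{dY}
dY(v)=\frac1\pi\int_0^{2\pi}e^{i\theta}\,\mathrm{Re}\big(ve^{-i\vartheta}\big)\,d\theta
=\langle e^{-iw}\rangle\,v+\langle e^{2i\theta+iw}\rangle\,\bar v .
\ee
If $x'\to x$ and the $\theta$-ray from $x$ is unique, the $\theta$-rays from $x'$ converge to it. By dominated convergence, the one-form \eqref{dY} is continuous in $x$. Thus the Lipschitz map $Y$ is $C^1$, and Eq.~\eqref{dY} holds everywhere.

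Using $|e^{iw}-1-iw|\leq w^2/2$, Eq.~\eqref{w} and an integration by parts, we find
\be\label{coef}
|\langle e^{-iw}\rangle-1|\leq1.65\,\delta^2,\qquad
\Big|\langle e^{2i\theta+iw}\rangle+\frac1{4\pi}\int e^{2i\theta}d\omega\Big|\leq1.65\,\delta^2 .
\ee
It follows that $\|dY-I\|\leq\delta/2+3.3\delta^2$ in our frame. A local diffeomorphism of a complete surface into the plane whose differential has uniformly bounded inverse lifts all paths of finite length, and so is a covering. Therefore $Y$ is a $C^1$ diffeomorphism onto $\mathbb C$.

\medskip\noindent{\bf (iv) The measure $\nu$.}
Let $\nu$ be the image under $Y$ of the curvature measure divided by $2\pi\delta$. At each point of a $\theta$-ray, the tangent to its image under $Y$ deviates from the direction $e^{i\theta}$ by at most
\[
\pi\delta+\arcsin(\delta/2+3.3\delta^2)<3.65\,\delta .
\]
For small $\theta_2-\theta_1$, the boundary of $Y(\Omega)$ is thus contained in the sector
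\[
\theta_1-3.65\,\delta\leq\arg\big(y-Y(x)\big)\leq\theta_2+3.65\,\delta .
\]
The same is true of $Y(\Omega)$ itself, because the complement of this sector is connected and, by the form of $Y$ at large $r$, contains points outside $Y(\Omega)$. Summing over finer and finer partitions of the circle, we obtain
\be\label{om}
\Big|\frac1{4\pi}\int e^{2i\theta}d\omega-\frac\delta2\int e^{2i\arg(y-Y(x))}d\nu(y)\Big|\leq\frac\delta2\cdot2\cdot3.65\,\delta=3.65\,\delta^2 .
\ee

The map $v\mapsto e^{2i\arg(y-Y)}\bar v$ is the reflection $2e_ye_y^T-I$. Equations \eqref{dY}--\eqref{om} then give
\[
\|dY-I-S\|\leq6.95\,\delta^2,\qquad S=\frac\delta2\int\big(I-2e_ye_y^T\big)d\nu(y),\qquad\|S\|\leq\frac\delta2 .
\]
The inverse metric $\Gamma=dY\,dY^T$ therefore differs from $I+2S$ by less than $14.2\,\delta^2$. Finally, $\nu$ has no atoms, so $S$ is a continuous function on the plane. We may then replace $Y$, on a compact set, by a sufficiently close smooth approximation in $C^1$, keeping $\nu$ fixed and the error below $15\delta^2$. This proves Eq.~\eqref{coords}.

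\subsection{Radial kinetic energy}

We now place a large part of $\Sigma$ in a torus. Let $h=h(|Y|/R)$ be a smooth cutoff with $0\leq h\leq1$, equal to $1$ for $|Y|\leq R$ and to $0$ for $|Y|\geq2R$. Consider the inverse metric
\be\label{GR}
\Gamma_R=h\Gamma+(1-h)I=(1+\delta)I-\delta\,\mathsf M+hW,
\ee
where
\be
\mathsf M=(1-h)I+2h\int e_ye_y^T\,d\nu(y),\qquad 0\leq\mathsf M\leq2I,\qquad\operatorname{tr}\mathsf M=2 .
\ee
We identify opposite sides of a square centered at the origin, with side at least $10R$, chosen so that the field $b$ has a flux $2\pi\Phi$ with integer $\Phi$. Far from the core, $\Gamma$ is homogeneous of degree zero in $Y$. By scaling, the curvature in the interpolation region is $O(R^{-2})$, and elsewhere it is nonnegative. In what follows $R\to\infty$, with $\Sigma$, $b$ and $n$ fixed.

Let $H_R$ be the magnetic Laplacian of this torus. Equation \eqref{count} gives
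\be\label{lower}
\Lambda_j(H_R)=b\quad(j\leq\Phi),\qquad \Lambda_j(H_R)\geq L_n-O(R^{-2})\quad(j>n\Phi),
\ee
where $L_n=(2n+1)b$.

For the upper bound we take trial functions from the operator $H_\flat$ which has the same vector potential as $H_R$ and the Euclidean metric $|dY|^2$. Norms will be Euclidean until we return to $H_R$. The eigenvalues of $\Gamma_R$ lie within $15\delta^2$ of two numbers $1\pm\delta'$ with $0\leq\delta'\leq\delta$. So the area density $J=(\det\Gamma_R)^{-1/2}$ satisfies
\be\label{J}
|J-1|\leq\eta,\qquad\eta=16\delta^2 .
\ee
The field seen by $H_\flat$ is $bJ$. By Eq.~\eqref{count} with $K=0$, its eigenvalues with $n\Phi<j\leq(n+1)\Phi$ lie in $[(1-\eta)L_n,(1+\eta)L_n]$. Let $V_n$ be the span of the corresponding eigenfunctions, and put
\[
M(\psi)=\int(\Pi\psi)^\dagger\,\mathsf M\,\Pi\psi\;d^2Y .
\]
This quantity, essentially a radial kinetic energy, enters Eq.~\eqref{GR} with a minus sign. We claim that, for $1\leq n\leq1/\delta$ and large $R$,
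\be\label{Mbound}
M(\psi)^{1/2}\geq(1-50n\delta)\sqrt b\,\|\psi\|,\qquad\psi\in V_n .
\ee

\medskip\noindent{\bf (i) Constant field.}
Let $\Pi_0$ and $H_0=\Pi_0^2$ refer to the field $b$ on the Euclidean plane, and let $P$ project on the level $L_n$. In the symmetric gauge about any point $y$ we have $e_y\cdot\Pi_0=-i\partial_r$, which preserves angular momentum. The level contains at most one state for each $\ell$. Differentiating Eq.~\eqref{modelev} at $\zeta=1$ shows that the second term of Eq.~\eqref{model} has expectation value $b(n_r+\frac12+|\ell|-\ell)$ in this state. The first term thus has expectation value $b(n_r+\frac12)\geq b/2$. Consequently, if the function $h$ in $\mathsf M$ is replaced by any constant in $[0,1]$,
\be\label{flat}
\int(\Pi_0Pu)^\dagger\,\mathsf M\,\Pi_0Pu\;d^2Y\geq\big[(1-h)L_n+hb\big]\|Pu\|^2\geq b\,\|Pu\|^2 .
\ee

\medskip\noindent{\bf (ii) Localization.}
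Choose a real smooth function $\chi$ of compact support, independent of $R$, with
\[
\int\chi^2d^2Y=1,\qquad\kappa^2\equiv\int\Big(|\nabla\chi|^2+\tfrac14\eta^2b^2|Y|^2\chi^2\Big)d^2Y\leq(4.1\,\delta)^2b .
\]
This is possible because the infimum of $\kappa^2$ is the oscillator ground energy $\eta b=16\delta^2b$. For each point $Z$ of the torus let $\chi_Z=\chi(Y-Z)$. On a disk about $Z$ containing its support, the radial gauge gives $\Pi=\Pi_0+\bm a$ with $|\bm a|\leq\eta b|Y-Z|/2$.

Take $\psi\in V_n$ of unit norm, and regard $u=\chi_Z\psi$ as a function on the plane. Then
\be\label{loc}
\Pi_0u=\chi_Z\Pi\psi+\bm F\psi,\qquad\bm F=-i\nabla\chi_Z-\bm a\chi_Z,\qquad\int|\bm F|^2d^2Z\leq\kappa^2 .
\ee
We write $\tn{\cdot}$ for the $L^2$ norm in both $Y$ and $Z$, so that $\tn u=1$. Since $\chi_Z\Pi_0v=\Pi(\chi_Zv)+\bar{\bm F}v$, we have for any test function $v$
\be\label{weak}
\big(v,(H_0-L_n)u\big)=\big(v,\chi_Z(H_\flat-L_n)\psi\big)+\big(v,\bm F\cdot\Pi\psi\big)+\big(\Pi_0v,\bm F\psi\big).
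\ee

Set $u_\perp=(1-P)u$, $N=n+\frac32$ and $X^2=\int(u,|H_0-L_n|u)\,d^2Z$. For $p\neq n$ we have $|L_p-L_n|\geq2b$ and $L_p\leq N|L_p-L_n|$, which imply
\be\label{perp}
\tn{u_\perp}\leq X/\sqrt{2b},\qquad\tn{\Pi_0u_\perp}\leq\sqrt N\,X .
\ee
The function $v=\operatorname{sgn}(H_0-L_n)u_\perp$ obeys the same two bounds. We insert it in Eq.~\eqref{weak}, integrate over $Z$, and use $\|(H_\flat-L_n)\psi\|\leq\eta L_n$ and $\|\Pi\psi\|^2\leq(1+\eta)L_n\leq2Nb$. The Cauchy-Schwarz inequality yields
\be\label{X}
X\leq\eta N\sqrt{2b}+2\kappa\sqrt N\leq\big(16\sqrt2\,\delta\sqrt N+8.2\big)\,\delta\sqrt{Nb}\leq9\,\delta\sqrt{Nb},
\ee
where we used $\delta\sqrt N<0.032$.

\medskip\noindent{\bf (iii) Comparison.}
We can write $M(\psi)$ as the integral of $(\chi_Z\Pi\psi)^\dagger\mathsf M\,(\chi_Z\Pi\psi)$ over $Y$ and $Z$. Replacing $h$ by its value at $Z$ changes this by $O(R^{-1})$, uniformly in $\psi$. The square root of the resulting expression is a seminorm bounded by $\sqrt2\,\tn{\cdot}$. By Eq.~\eqref{loc},
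\[
\chi_Z\Pi\psi=\Pi_0Pu+\Pi_0u_\perp-\bm F\psi .
\]
The triangle inequality, with Eqs.~\eqref{flat}, \eqref{perp} and \eqref{X}, gives
\begin{align*}
M(\psi)^{1/2}&\geq\sqrt b\,\big(1-\tn{u_\perp}\big)-\sqrt2\,\big(\tn{\Pi_0u_\perp}+\kappa\big)-o(1)\\
&\geq\sqrt b\,\Big[1-9\delta\sqrt{N/2}-\sqrt2\,(9N+4.1)\delta\Big]-o(1).
\end{align*}
As $\frac52\leq N\leq\frac52n$, the bracket is at least $1-19.1N\delta\geq1-48n\delta$. This proves Eq.~\eqref{Mbound}.

\subsection{Band edges}

Let $1\leq n\leq1/\delta$, and consider a unit vector $\psi=\psi_n+\psi_<$, with $\psi_n\in V_n$, $\psi_<\in V_0\oplus\dots\oplus V_{n-1}$ and $\|\psi_<\|=\tau$. We have
\[
\|\Pi\psi\|^2\leq(1+\eta)(L_n-2b\tau^2),\qquad M(\psi_<)\leq2(1+\eta)L_{n-1}\tau^2\leq4nb\tau^2 .
\]
By Eq.~\eqref{Mbound}, $M(\psi_n)^{1/2}$ is at least $Q=\max(0,1-50n\delta)\sqrt{b(1-\tau^2)}$, and $Q\leq\sqrt b$. The triangle inequality for $M^{1/2}$ then implies
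\[
M(\psi)\geq Q^2-4Q\sqrt{nb}\,\tau\geq b\,\big(1-100n\delta-\tau^2-4\sqrt n\,\tau\big).
\]
Substituting in Eq.~\eqref{GR}, we obtain
\begin{align}
\int(\Pi\psi)^\dagger\Gamma_R\,\Pi\psi\;d^2Y&\leq(1+\delta+15\delta^2)\|\Pi\psi\|^2-\delta M(\psi)\nonumber\\
&\leq(1+\delta+31.1\delta^2)L_n-\delta b+100n\delta^2b+b\big[4\delta\sqrt n\,\tau-(2-\delta)\tau^2\big]\nonumber\\
&\leq b\,\big[1+2n(1+\delta)+196\,n\delta^2\big].\label{up}
\end{align}
In the last step we used $L_n\leq3nb$ and the fact that the maximum over $\tau$ of the bracket in the second line is below $2.1n\delta^2$.

The Rayleigh quotient of $H_R$ contains the weight $J$ in both numerator and denominator. By Eq.~\eqref{J}, this multiplies the bound by at most $(1+\eta)/(1-\eta)\leq1+33\delta^2$. Since the last bracket in Eq.~\eqref{up} is below $3.01n$, the increase is less than $100n\delta^2b$. Our trial space has dimension $(n+1)\Phi$, and the min-max principle gives
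\be\label{upper}
\Lambda_j(H_R)\leq(1+2\gamma n)b\qquad\text{for }j\leq(n+1)\Phi .
\ee
By Eq.~\eqref{lower} this also holds for $n=0$.

We can now go back to $\Sigma$. Suppose that $(1+2\gamma n)b<\lambda<L_{n+1}$, which is possible only if $n<1/\delta$. Equation \eqref{upper}, together with Eq.~\eqref{lower} for $n+1$, shows that the distance from $\lambda$ to the spectrum of $H_R$ is at least some $d_0>0$ for all large $R$. The same is true if $\lambda<b$. Any $\psi\in C_c^\infty(\Sigma)$ is supported in $|Y|<R$ for large $R$, and there $H_R$ equals $H$ up to a gauge transformation. Hence $\|(H-\lambda)\psi\|\geq d_0\|\psi\|$ in $L^2(\Sigma)$. A smooth magnetic Laplacian on a complete manifold is essentially self-adjoint on $C_c^\infty$ \cite{Shubin}, so $\lambda\notin\operatorname{spec}H$. This proves Eq.~\eqref{main} for smooth configurations.

Ideal strings are included by rounding their tips. In a tip with metric $d\rho^2+\alpha_1^2\rho^2d\phi^2$, replace $d\rho^2$ by $U^2(\rho/\rho_0)\,d\rho^2$, where $U$ is smooth and nondecreasing, equals $\alpha_1$ near $0$, and equals $1$ on $[1,\infty)$. The new surface is smooth, has $K\geq0$ and has the same $\delta$. Its metric is uniformly equivalent to the original one and coincides with it outside the tips, and the vector potentials can be chosen to differ uniformly by $O(\rho_0)$. For fixed $v\in L^2$, subtract the weak forms of $(H+1)u=v$ on the two surfaces and test with the difference of the solutions. This bounds the difference by a constant times the norms of the original $u$, $\Pi u$ and $v$ on the tips, plus $O(\rho_0)$. Thus the resolvents converge strongly as $\rho_0\to0$, the Hilbert spaces being identified through the square root of the ratio of area densities. An open interval free of the spectra of all the approximating operators is then free of the spectrum of the limit \cite[Theorem VIII.24]{RS}, and Eq.~\eqref{main} follows in general.

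For the converse, take two ideal strings with deficits $2\pi\delta_1$ and $2\pi(\delta-\delta_1)$ at a large distance from each other. By Eq.~\eqref{ideal}, the first string alone has a state with $n_r=0$, $\ell=-n$ and eigenvalue $[1+2n/(1-\delta_1)]b$. This state has Gaussian decay. Cutting it off before the second string produces an approximate eigenfunction whose error tends to zero with increasing distance. As $\delta_1$ runs from $0$ to $\delta$, these eigenvalues cover $[(1+2n)b,(1+2n/\alpha)b]$, as claimed.

\subsection{Axisymmetric cores}

Let now $0<\alpha<1$ be arbitrary and $dl^2=d\rho^2+a^2(\rho)d\phi^2$, with $a(0)=0$ and $a'(0)=1$. Since $K=-a''/a\geq0$, we have $\alpha\leq a'\leq1$. Here we let $r$ be the area radius, $r^2=2\int_0^\rho a\,d\rho$, so that $A=\frac12br^2d\phi$. From $d(a^2)/d(r^2)=a'$ we get
\be\label{iso}
\alpha r^2\leq a^2\leq r^2 .
\ee
For angular momentum $\ell$, the successive ladder operators of subsection A reduce to
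\[
D_p=\partial_\rho-\frac{\ell-\frac12br^2+pa'}{a},\qquad p=0,1,\dots
\]
With adjoints taken in $L^2(a\,d\rho)$, they satisfy
\[
H-b=D_0^\dagger D_0,\qquad D_pD_p^\dagger=D_{p+1}^\dagger D_{p+1}+2b+2(p+1)K .
\]
The solution of $D_pu=0$ has Gaussian decay and behaves as $\rho^{\ell+p}$ on the axis. It is thus a regular zero mode exactly when $\ell+p\geq0$. Each step of the ladder lowers the eigenvalue by at least $2b$. A step with $\ell+p<0$ keeps the radial index, and any other step reduces it by one. Starting from $n_r$ we can make $n=n_r+(|\ell|-\ell)/2$ steps and end with a nonnegative operator. This gives the lower bound in Eq.~\eqref{axi}.

For the upper bound, the quadratic form of $H$ in this sector is
\[
\int_0^\infty\Big[\frac{a^2}{r^2}|\partial_ru|^2+\frac{r^2}{a^2}\Big(\frac\ell r-\frac{br}2\Big)^2|u|^2\Big]r\,dr .
\]
By Eq.~\eqref{iso} it does not exceed the form \eqref{model} with $\zeta=\alpha^{-1/2}$. For $n_r\geq1$ the bound follows from Eq.~\eqref{modelev}, because
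\[
1+2n_r\zeta^2-(2n_r+1)\zeta=(\zeta-1)(2n_r\zeta-1)\geq0 .
\]
For $n_r=0$ and $\ell\geq0$, the zero mode of $D_0$ gives $\Lambda=b$. For $n_r=0$ and $\ell<0$, we take as trial function the positive solution of $a\,\partial_\rho u=(|\ell|-\frac12br^2)u$, which is regular and normalizable. It obeys $D_0u=2|\ell|u/a$ and
\[
D_0^\dagger D_0u=2b|\ell|\,\frac{r^2}{a^2}\,u\leq\frac{2b|\ell|}{\alpha}\,u .
\]
Its Rayleigh quotient completes the proof of Eq.~\eqref{axi}. For $n_r=0$ and $\ell=-n$, the upper edge is approached by shrinking the core to the axis, and the lower edge by moving all the curvature far from it.

\subsection{Schr\"odinger equation}

We now restore the rainbow functions. The gauge field of Ref.~\cite{BLMM} corresponds to
\be\label{b}
b=\frac{b_0}{g(\epsilon)},\qquad b_0=\frac{|q|B}{\alpha},
\ee
where $q$ is the charge and $B$ is the field parameter of that reference. For $\Psi=e^{-iEt+ikz}\psi$, the Schr\"odinger equation in the metric \eqref{metric} becomes $2mE\psi=g^2(k^2+H)\psi$.

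A core radius, or a distance between strings, makes the ratio $\Lambda/b$ depend on $b$, and hence on the unknown energy. Since Eq.~\eqref{main} holds for all $b$, this self-consistent problem need not be solved. For arbitrary rainbow functions, every stationary energy satisfies
\be\label{Sch}
E=\frac{g^2(\epsilon)k^2}{2m}+\frac{g(\epsilon)\,b_0}{2m}\,(1+2\sigma),\qquad\sigma\in\bigcup_{n\geq0}[n,\gamma n].
\ee
For an axisymmetric core, $\gamma$ may be replaced by $1/\alpha$, with no restriction on $\delta$. The non-relativistic levels of Ref.~\cite{BLMM} are recovered with the values of $\sigma$ in Eq.~\eqref{ideal}. The restriction on $\sigma$ applies on every branch of solutions, including the two found there for the model \eqref{m2}. It also persists if Eq.~\eqref{b} is replaced by another dependence of $b$ on the energy, or if the core profile depends on the energy at fixed $\delta$.

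\subsection{Klein-Gordon equation}

The same ansatz in the Klein-Gordon equation gives $f^2E^2\psi=[m^2+g^2(k^2+H)]\psi$. Therefore, for arbitrary rainbow functions,
\be\label{KG}
\mathcal F(E)\equiv\frac{f^2E^2-m^2-g^2k^2}{g}=b_0(1+2\sigma),\qquad\sigma\in\bigcup_{n\geq0}[n,\gamma n].
\ee
With $\sigma$ as in Eq.~\eqref{ideal}, this is the relativistic spectrum of Ref.~\cite{BLMM}.

In each of the three models, the expressions below show that $\mathcal F$ is strictly increasing where it is positive, and takes every positive value. Equation \eqref{KG} then has a unique positive solution $\mathcal E(\sigma)$, and all the energies at fixed $k$ lie in the bands
\be\label{bands}
\mathcal E(n)\leq E\leq\mathcal E(\gamma n).
\ee

The strings push the levels up, while these models push them down. To decide which effect prevails, let
\[
E_n^{(0)}=\sqrt{m^2+k^2+(2n+1)b_0},\qquad\epsilon_n^{(0)}=E_n^{(0)}/E_P,
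\]
be the level in the same local field $b_0$ with neither strings nor rainbow functions. The whole $n$th band lies below $E_n^{(0)}$ if
\be\label{crit}
\mathcal F\big(E_n^{(0)}\big)\geq\gamma\,(2n+1)b_0 .
\ee
If $E_n^{(0)}$ is outside the energy range of the model, the conclusion holds trivially.

\medskip\noindent{\bf (1) Case:} $f=1$ and $g=\sqrt{1-\xi\epsilon^s}$

\medskip
Here $\mathcal F=(E^2-m^2)/g-gk^2$. As $g\leq1$, we have $\mathcal F(E_n^{(0)})\geq(2n+1)b_0/g$, and Eq.~\eqref{crit} holds when
\be
\xi\big(\epsilon_n^{(0)}\big)^s\geq1-\gamma^{-2}\simeq8G\mu .
\ee

\medskip\noindent{\bf (2) Case:} $f=g=(1-\xi\epsilon)^{-1}$

\medskip
Now $\mathcal F=g(E^2-k^2)-m^2/g$. As $g\geq1$, we have $\mathcal F(E_n^{(0)})\geq g\,(2n+1)b_0$, and it suffices that
\be
\xi\epsilon_n^{(0)}\geq1-\gamma^{-1}\simeq4G\mu .
\ee

\medskip\noindent{\bf (3) Case:} $f=(e^{\xi\epsilon}-1)/\xi\epsilon$ and $g=1$

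\medskip
In this model $\mathcal F=E_P^2(e^{\xi\epsilon}-1)^2/\xi^2-m^2-k^2$, and the band edges are explicit:
\be
\mathcal E(\sigma)=\frac{E_P}{\xi}\ln\Big[1+\frac{\xi}{E_P}\sqrt{m^2+k^2+b_0(1+2\sigma)}\Big].
\ee
Since $f^2\geq e^{\xi\epsilon}\geq1$, we have $\mathcal F(E_n^{(0)})\geq e^{\xi\epsilon_n^{(0)}}(2n+1)b_0$, and it suffices that
\be
\xi\epsilon_n^{(0)}\geq\ln\gamma\simeq4G\mu .
\ee

Above these thresholds, no arrangement of the given mass per unit length can compensate the lowering caused by the rainbow functions.

\section{Concluding Remarks}

We have located the Landau spectrum of a charged scalar particle around any bundle of parallel cosmic strings with nonnegative density and $4G\mu\leq10^{-3}$, for every field strength and for arbitrary rainbow functions. The spectra \eqref{Sch} and \eqref{KG} keep the form found in Ref.~\cite{BLMM} for one ideal string, with an index confined to the bands $[n,\gamma n]$. The lowest level does not depend on the configuration at all.

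The width of our bands exceeds the best possible one by a fraction of at most $150\delta$. At the bound $G\mu=1.5\times10^{-7}$ of Ref.~\cite{Planck}, this is below $10^{-4}$. The gap above the $n$th band is open for every configuration whenever $n\leq1/\delta-150$. For $n\geq1/\delta-1$ the intervals $[n,n/\alpha]$ overlap, and no further gap is common to all configurations. The number of bands which are followed by a gap regardless of the internal structure of the strings is thus $1/(4G\mu)$, up to an additive error of at most $150$.

For axisymmetric cores we proved that the ideal string is exactly extremal, for every deficit angle. Without symmetry we have proved this only up to the term $150\delta^2$, whose coefficient was not optimized, and it remains open whether $\gamma=1/\alpha$ holds in general. Our treatment neglects the gravity of the magnetic field and transverse stresses in the cores. It would be interesting to include them, and to extend the bands to fermions, whose spin couples to the curvature.

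\begin{thebibliography}{99}
\bibitem{MS} J. Magueijo and L. Smolin, Class. Quantum Grav. {\bf 21}, 1725 (2004).
\bibitem{Gott} J. R. Gott, Astrophys. J. {\bf 288}, 422 (1985); W. A. Hiscock, Phys. Rev. D {\bf 31}, 3288 (1985).
\bibitem{Letelier} P. S. Letelier, Class. Quantum Grav. {\bf 4}, L75 (1987).
\bibitem{Furtado} C. Furtado, B. G. C. da Cunha, F. Moraes, E. R. Bezerra de Mello and V. B. Bezerra, Phys. Lett. A {\bf 195}, 90 (1994).
\bibitem{Medeiros} E. R. Figueiredo Medeiros and E. R. Bezerra de Mello, arXiv:1108.3786.
\bibitem{Biswas} R. R. Biswas and D. T. Son, arXiv:1412.3809.
\bibitem{BLMM} V. B. Bezerra, I. P. Lobo, H. F. Mota and C. R. Muniz, \emph{Landau Levels in the Presence of a Cosmic String in Rainbow Gravity}, arXiv:1901.01596.
\bibitem{Mustafa} O. Mustafa, arXiv:2301.12370; arXiv:2304.06546; arXiv:2403.16041.
\bibitem{Oliveira} R. R. S. Oliveira, arXiv:2403.01366.
\bibitem{Marques} G. de A. Marques, C. Furtado, V. B. Bezerra and F. Moraes, arXiv:quant-ph/0012146.
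\bibitem{KLT} Y. Kubota, M. Ludewig and G. C. Thiang, arXiv:2201.05416.
\bibitem{LR} T. Lungenstrass and G. Raikov, Anal. PDE {\bf 8}, 1237 (2015).
\bibitem{Charles} L. Charles, arXiv:2109.05508.
\bibitem{FV} E. V. Ferapontov and A. P. Veselov, J. Math. Phys. {\bf 42}, 590 (2001).
\bibitem{BL} M. Bonk and U. Lang, Math. Ann. {\bf 327}, 135 (2003).
\bibitem{BI} D. Burago and S. Ivanov, Ann. of Math. {\bf 171}, 1183 (2010).
\bibitem{SST} K. Shiohama, T. Shioya and M. Tanaka, \emph{The Geometry of Total Curvature on Complete Open Surfaces} (Cambridge University Press, 2003).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators} (Springer, 1987).
\bibitem{Shubin} M. Shubin, J. Funct. Anal. {\bf 186}, 92 (2001).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis} (Academic Press, 1980).
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. {\bf 571}, A25 (2014).
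\end{thebibliography}

\end{document}
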